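\documentclass{ws-ijmpe}
\usepackage{amsmath}
\usepackage{bm}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{UNIVERSAL BULK VISCOSITY OF A PION GAS IN THE CHIRAL LIMIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain the leading low-temperature behavior of the bulk viscosity $\zeta$ of massless pions from Chiral Perturbation Theory and the linearized Boltzmann equation. Previous calculations give $\zeta\propto T^7/F^4$ up to logarithms. We show instead that $\zeta\propto T^3$, so that the ratio of $\zeta$ to the entropy density tends to a non-zero pure number, independent of the pion decay constant $F$ and of all other low-energy constants. We calculate the two-loop thermal dispersion law at all momenta and prove that the phase velocity increases strictly with momentum. As a consequence, an expansion drives the pion number out of equilibrium, and only the slow $2\leftrightarrow4$ reactions restore it. The limiting ratio is given by two explicit integrals. We evaluate the first and bound the second, which shows that the ratio is positive and smaller than $1.5$.
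\end{abstract}

\section{Introduction}

For two massless quark flavors, the low-temperature phase of QCD is a gas of Goldstone bosons described by Chiral Perturbation Theory (ChPT).\cite{GaLe} Its lagrangian can be written as
\begin{equation}\label{lag}
\mathcal L=\frac12(\partial\bm\phi)^2+\frac{(\partial\,\bm\phi^2)^2}{8(F^2-\bm\phi^2)}+\mathcal L_4+\dots,
\end{equation}
where $\bm\phi$ is the pion triplet and $\mathcal L_4$ has four derivatives. The bulk viscosity of this gas is entirely an effect of the interactions, because the free gas is scale invariant.

Fern\'andez-Fraile and G\'omez Nicola\cite{FN07} calculated the transport coefficients of the pion gas from one-loop diagrams with a thermal width. For $T\gg M_\pi$ they found $\zeta\sim(1/3-c_s^2)^2\eta$, with $c_s$ the speed of sound and $\eta$ the shear viscosity. In the chiral limit\cite{FN09} this means $\zeta\sim T^7/F^4$ up to logarithms. Chen and Wang\cite{CW} obtained the same power from Kinetic Theory (KT) with elastic collisions. Lu and Moore\cite{LM} then showed that for \emph{massive} pions $\zeta$ is controlled by $2\leftrightarrow4$ reactions, as in $\phi^4$ theory.\cite{Jeon} They left the chiral limit open, expecting that the two-loop self-energy only shifts the pion speed and gives no bulk viscosity. We will see that it does more, and that
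\begin{equation}\label{main}
\lim_{T/F\to0}\ \frac{\zeta}{\mathfrak s}\bigg|_{M_\pi=0}=\frac{5D^2}{216\pi^6\hat R}\ ,\qquad 0<\frac{5D^2}{216\pi^6\hat R}<1.5\ .
\end{equation}
Here $\mathfrak s=2\pi^2T^3/15$ is the entropy density, while $D\simeq0.50$ and $\hat R$ are the parameter-free integrals (\ref{D}) and (\ref{R}).

At weak coupling, summing the ladder diagrams in the Kubo formula amounts to solving a linearized Boltzmann equation for quasiparticles of energy $\omega(p)$.\cite{Jeon} In variational form,\cite{ADM}
\begin{equation}\label{var}
\zeta=\frac1T\sup_\chi\frac{\av{S\chi}^2}{Q[\chi]}\ ,\qquad
S=\frac p3\frac{\partial\omega}{\partial p}-c_s^2\Big(\omega-T\frac{\partial\omega}{\partial T}\Big)\ ,
\end{equation}
where $n=1/(\ee^{p/T}-1)$, $n(1+n)\chi(p)$ is the departure from equilibrium, and
$\av{X}\equiv3\int\dd^3p\,(2\pi)^{-3}\,n(1+n)X$. At leading order, energy conservation requires $\av{Sp}=0$. The collision term is $Q=Q_2+Q_4$, where the $2\leftrightarrow m$ reactions contribute
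\begin{align}
Q_m[\chi]&=\int\dd\Gamma_m\Big(\chi_1+\chi_2-\sum_{j>2}\chi_j\Big)^2\ ,\label{Q}\\
\dd\Gamma_m&=g_m\prod_{i=1}^{m+2}\frac{\dd^3p_i}{(2\pi)^32p_i}\,(2\pi)^4\delta^4(P_{\rm in}-P_{\rm out})\sum|\mathcal M|^2\,n_1n_2\prod_{j>2}(1+n_j)\ .\nonumber
\end{align}
The sum runs over all isospin indices, and $g_2=1/8$, $g_4=1/48$. As in the earlier KT analyses,\cite{CW,LM} we take this description to hold in ChPT, with the source and each type of reaction evaluated at its lowest order. Equation (\ref{main}) is derived from it with no ansatz for $\chi$.

\section{Dispersion law and bulk source}

If $\omega$ were linear in $p$, then $S$ would be linear too, and $\av{Sp}=0$ would force $S=0$. We therefore need the momentum dependence of $V(p)\equiv\omega/p-1$, which starts at order $T^4/F^4$. Schenk\cite{Schenk} expressed the two-loop dispersion law through two- and three-body forward amplitudes. Here we reduce the massless case to a single integral.

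Let $W[n]$ be the interaction energy density for any isotropic, isospin-symmetric distribution $n(p)$, so that $\delta W=3\int\dd^3p\,(2\pi)^{-3}\,pV\,\delta n$. It is the real part of the sum of vacuum diagrams with propagator $G=\ii/(p^2+\ii0)+2\pi\delta(p^2)n(|p^0|)$. With all momenta incoming and $s_{ij\dots}=(p_i+p_j+\dots)^2$, the quartic vertex of (\ref{lag}) is
\begin{equation}\label{vertex}
\ii\,(\delta_{ab}\delta_{cd}\,s_{12}+\delta_{ac}\delta_{bd}\,s_{13}+\delta_{ad}\delta_{bc}\,s_{14})/F^2\ .
\end{equation}
Its squared modulus, summed over isospin, is $[6(s_{12}^2+s_{13}^2+s_{14}^2)+3(\sum p_i^2)^2]/F^4$. Since $G$ is even and $p^2G=\ii$, the last term gives zero in dimensional regularization. So do the tadpole diagrams built from two-derivative vertices. Apart from one insertion of $\mathcal L_4$, we are left at order $F^{-4}$ with
\begin{equation}
W=\mathrm{Re}\,\frac{-3\ii}{8F^4}\int\prod_{i=1}^3\frac{\dd^4p_i}{(2\pi)^4}\ s_{12}^2\,G(p_1)G(p_2)G(p_3)G(p_1+p_2+p_3)\ .
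\end{equation}

The terms with fewer than two factors of $n$ are scaleless, and the term with four has no real part. With two factors of $n$, the other two lines form a vacuum bubble of momentum $P$, whose logarithmic part is $\ii\ln(-P^2)/16\pi^2$. If the thermal pair is $(12)$ or $(34)$, the numerator is $(P^2)^2$. For each of the other four pairs, tensor reduction gives $(P^2)^2/3$. With three factors of $n$ there are four equal terms. Hence $W=W_2+W_3$, with
\begin{equation}\label{W23}
W_2=\frac{5}{64\pi^2F^4}\int_1\!\int_2s_{12}^2\ln\frac{|s_{12}|}{\Lambda^2}\ ,\qquad
W_3=\frac{3}{2F^4}\,\mathrm{PV}\!\int_1\!\int_2\!\int_3\frac{s_{12}^2}{s_{123}}\ ,
\end{equation}
and $\int_i\equiv\int\dd^4p_i\,(2\pi)^{-3}\delta(p_i^2)n(|p_i^0|)$. The insertion of $\mathcal L_4$ is proportional to $\int_1\!\int_2s_{12}^2$ and has been absorbed in $\Lambda$. The angular average of $s_{12}^2$ is $16|\bm p_1|^2|\bm p_2|^2/3$, so that in equilibrium $W_2$ contributes $T^4\ln p/(108F^4)$ to $V$, plus a term independent of $p$.

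We evaluate $W_3$ in position space. Let $H(x)=\int_1\ee^{-\ii p_1\cdot x}$. The Fourier transform of $\delta(x^2)/4\pi$ is $-\mathrm{PV}(1/P^2)$, while $\partial H\cdot\partial(\partial H)^2$ produces the factor $s_{12}(s_{123}-s_{12})/4$. Since $\int_1\!\int_2s_{12}=0$,
\begin{equation}
W_3=\frac6{F^4}\int\dd^4x\,\frac{\delta(x^2)}{4\pi}\,\partial H\cdot\partial(\partial H)^2\ .
\end{equation}
In the variables $u,v=t\pm|\bm x|$ we have $(\partial H)^2=4H_uH_v$ and
\begin{equation}\label{f}
H-H(0)=\frac{uf(u)-vf(v)}{u-v}\ ,\qquad f(u)=u^2\int\frac{\dd^3p}{(2\pi)^3}\,p\,n(p)\,j(pu)\ ,
\end{equation}
where $j(y)\equiv(\sin y-y)/y^3$. Since $vf(v)=\mathcal O(v^3)$, on the cone $v=0$ we get $H_u=f'$, $H_{uu}=f''$, $H_v=f/u$, $H_{vv}=2f/u^2$ and $H_{uv}=(f/u)'$. The two halves of the cone contribute equally, and
\begin{align}
W_3&=\frac{12}{F^4}\int_0^\infty\!u\,\dd u\,\big[H_u^2H_{vv}+H_v^2H_{uu}+2H_uH_vH_{uv}\big]_{v=0}\nonumber\\
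&=\frac{24}{F^4}\int_0^\infty\!\dd u\,\Big[\frac{ff'^2}{u}-\frac{f^3}{3u^3}\Big]\ .
\end{align}
The integrations by parts leave no boundary terms, because $f=\mathcal O(u^2)$ at the origin and $f$, $f'$ are bounded. The variation is
\begin{equation}\label{dW}
\delta W_3=-\frac{24}{F^4}\int_0^\infty\frac{\dd u}{u^3}\,\big[(uf'-f)^2+2u^2ff''\big]\,\delta f\ .
\end{equation}

In equilibrium $f(u)=-T^2g(Tu)/12$, where
\begin{equation}\label{g}
g(z)=1+\frac{3}{\pi^2z^2}-\frac{3\coth\pi z}{\pi z}=\sum_{k\geq1}\frac{6}{\pi^2k^2}\,\frac{z^2}{k^2+z^2}\ .
\end{equation}
We define $w(z)\equiv1-(zg'-g)^2-2z^2gg''$, which is $1+\mathcal O(z^4)$ at small $z$ and $\mathcal O(1/z)$ at large $z$. Inserting (\ref{f}) in (\ref{dW}) and adding the two-body term, we obtain
\begin{equation}\label{V}
V(p)=\frac{T^4}{18F^4}\left[\frac16\ln\frac{pT}{\Lambda^2}+c_0+\int_0^\infty\frac{\dd z}{z}\,\big(w(z)-1\big)\,j(pz/T)\right]\ ,
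\end{equation}
with $c_0$ a number that will drop out. Since $j(0)=-1/6$ and $j(\infty)=0$,
\begin{equation}\label{Vp}
V'(p)=\frac{T^3}{18F^4}\int_0^\infty\dd z\ w(z)\,j'(pz/T)\ .
\end{equation}

Both factors in this integral are positive. First, $y^4j'(y)=y(2+\cos y)-3\sin y>0$ for $y>0$, because $y-3\sin y/(2+\cos y)$ vanishes at the origin and has derivative $(1-\cos y)^2/(2+\cos y)^2$. Second, (\ref{g}) says that $g=\overline{t}$ is an average of the numbers $t_k=z^2/(k^2+z^2)\in(0,1)$ with weights $6/(\pi k)^2$. From $z\,t_k'=2t_k(1-t_k)$,
\begin{equation}
w=1-a_1^2-4g\,a_2\ ,\qquad a_1=\overline{t(1-2t)}\ ,\qquad a_2=\overline{t(1-t)(1-4t)}\ .
\end{equation}
If $a_2\leq0$, then $w>0$ because $|a_1|<1$. If $a_2>0$, we use $g<1$ and $a_1^2\leq\overline{t^2(1-2t)^2}$ to get
\begin{equation}
w\geq\overline{(1-t)(1-3t+16t^2+4t^3)}>0\ .
\end{equation}
Therefore \emph{the phase velocity of a thermal pion increases strictly with its momentum}.

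We can now find the source. By (\ref{V}), $(p\partial_p+T\partial_T)(pV)$ equals $5pV$ plus a term linear in $p$. Then (\ref{var}) gives $S=\frac43pV$ plus a linear term, which is fixed by $\av{Sp}=0$:
\begin{equation}\label{S}
S(p)=\frac43\,p\left[V(p)-\frac{\av{p^2V}}{\av{p^2}}\right]\ .
\end{equation}
The scale $\Lambda$, which contains the couplings of $\mathcal L_4$, has cancelled.

The overlap of $S$ with the pion number is $\av S$. In units $T=1$, let
\begin{equation}
\Phi(p)=\int_0^p\dd q\,q^3\,n(1+n)\Big(1-\frac q{\bar p}\Big)\ ,\qquad\bar p=\frac{\av{p^2}}{\av p}=\frac{4\zeta_4}{\zeta_3}\ ,
\end{equation}
where $\zeta_k$ and $\zeta_k'$ denote the Riemann function and its derivative at $k$. The function $\Phi$ vanishes at $0$ and $\infty$ and has a single extremum, a maximum, so it is positive. Integrating by parts, $\av S=-(2/\pi^2)\int\Phi V'\dd p$. With (\ref{Vp}), and restoring $T$,
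\begin{equation}\label{D}
\av S=-\frac{D}{9\pi^2}\frac{T^8}{F^4}\ ,\qquad D=\int_0^\infty\frac{\dd z}{z}\,w(z)K(z)>0\ ,
\end{equation}
where $K(z)\equiv z\int\Phi(p)j'(pz)\,\dd p>0$. Writing $K=-\int\Phi'(p)j(pz)\,\dd p$ and $n(1+n)=\sum_kk\,\ee^{-kp}$, we find
\begin{equation}\label{K}
K(z)=\sum_{k\geq1}\left[\frac1{k(k^2+z^2)}-\frac{\zeta_3}{2\zeta_4}\,\frac{2k^2+z^2}{k^2(k^2+z^2)^2}\right]\ .
\end{equation}
Most of $D$ comes from the elementary integral
\begin{equation}
\int_0^\infty\frac{\dd z}{z}K=\frac16\int_0^\infty\frac{\dd p}{p}\,\Phi=\frac{\zeta_3}4-\zeta_3'+\frac{\zeta_3\zeta_4'}{\zeta_4}\simeq0.422\ .
\end{equation}
The remainder, $\int(w-1)K\,\dd\ln z\simeq0.078$, follows by hand from the trapezoidal rule with these values:
\begin{center}\small
\begin{tabular}{c|ccccccccc}
$z$&$1/4$&$1/2$&1&2&4&8&16&32&64\\\hline
$w$&0.994&0.978&1.193&1.524&1.231&0.771&0.430&0.227&0.116\\
$10K$&0.367&1.089&1.859&1.491&0.728&0.281&0.096&0.031&0.009
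\end{tabular}
\end{center}
Thus $D\simeq0.50$.

These expressions pass three checks. The logarithm in $-W_2$ is $\pi^2T^8\ln(\Lambda/T)/(1080F^4)$, in agreement with the three-loop pressure of Gerber and Leutwyler.\cite{GeLe} For $p\to0$ the integral in (\ref{V}) behaves as $-\frac16\ln(p/T)$, so the three-body term cancels the two-body $\ln p$ and soft pions have a finite speed. The square of this speed is $1-T^4[\ln(\Lambda/T)+\mathrm{const}]/(27F^4)$, with the known coefficient.\cite{Toublan,MV} The uniform shift of the speed considered by Lu and Moore\cite{LM} does drop out of (\ref{S}), but the momentum dependence (\ref{Vp}), which is of the same chiral order, does not.

\section{Number-changing rate}

The six-pion amplitude is of order $T^2/F^4$, so that by dimensional analysis the rate of $2\to4$ reactions per unit volume is
\begin{equation}\label{R}
R\equiv\int\dd\Gamma_4=\hat R\,\frac{T^{12}}{F^8}\ .
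\end{equation}
For massless particles this counting could be spoiled by soft or collinear divergences. We now show that there are none.

The tree amplitude is well known.\cite{LM,BH} From (\ref{lag}), it is a sum over the 15 pairings of the isospin indices, $F^4\mathcal M=\sum\delta_{a_1a_2}\delta_{a_3a_4}\delta_{a_5a_6}A_{12,34,56}$, with
\begin{align}\label{A}
A_{12,34,56}={}&s_{12}+s_{34}+s_{56}-s_{34}s_{56}\Big(\frac1{s_{134}}+\frac1{s_{234}}\Big)\nonumber\\
&-s_{12}s_{56}\Big(\frac1{s_{123}}+\frac1{s_{124}}\Big)-s_{12}s_{34}\Big(\frac1{s_{125}}+\frac1{s_{126}}\Big)\ .
\end{align}
Let $B_{ij}$ be the sum of the three $A$'s that contain the pair $(ij)$. Momentum conservation and $s_{ijk}=s_{ij}+s_{ik}+s_{jk}$ give
\begin{equation}\label{B}
\sum A=0\ ,\qquad B_{12}=-\sum_{\{k,l\}\subset\{3,4,5,6\}}\frac{s_{kl}\,s_{mn}}{s_{1kl}}\ ,
\end{equation}
where $\{m,n\}$ is the complementary pair. The contraction of two isospin tensors is 27, 9 or 3 when they share three, one or no pairs. Using $\sum A=0$, this leads to
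\begin{equation}\label{M2}
F^8\sum|\mathcal M|^2=6\Big(\sum A^2+\sum_{i<j}B_{ij}^2\Big)\ .
\end{equation}
Equations (\ref{Q}) and (\ref{R})--(\ref{M2}) define the number $\hat R$ explicitly.

Let pions 1 and 2 be incoming, $s=s_{12}$, and let $\ell$ be the total momentum of the outgoing pions 3 and 4. The invariants $a=s_{34}$, $b=s_{56}$, $\tau=-s_{134}$ and $\tau'=-s_{234}$ are non-negative and satisfy
\begin{equation}\label{kin}
a+b+\tau+\tau'=s\ ,\qquad\tau\tau'-ab=s\,\bm\ell_\perp^2\geq0\ .
\end{equation}
The three pair invariants formed from $\{1,3,4\}$ are at most $a+\tau$ in modulus, and those formed from $\{2,5,6\}$ at most $b+\tau$. By (\ref{kin}), $(a+\tau)(b+\tau)\leq s\tau$. Hence every pole term in this channel is bounded by $s$. The same holds in channels such as $s_{345}$, because $s_{34}\leq s_{345}$ and all $|s_{ij}|\leq s$. It follows that $|A|\leq9s$ and $|B_{ij}|\leq6s$ on the whole phase space.

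To control the Bose factors we set $T=1$ and use detailed balance to write them as $(1+n_1)(1+n_2)\,n_3n_4n_5n_6$. With $E$ the total energy, $p_{1,2}\geq s/4E$ and $n(p)\leq1/p$. Therefore
\begin{equation}
s^2(1+n_1)(1+n_2)=s^2\,[1+n(E)]\,(1+n_1+n_2)\leq E^4+9E^3+8E^2\ .
\end{equation}
The phase space of pions 1 and 2 is $1/8\pi$. What remains is the integral of a polynomial against $\prod_{j>2}p_jn_j\,\dd p_j$, which converges. Thus $\hat R<\infty$.

For a lower bound we replace the Bose factors by $\ee^{-p_1-p_2}$, and each $A$ and $B_{ij}$ in (\ref{M2}) by its average over the four-body phase space. Both steps decrease the integral. Integrating over the decay angles of the pairs $(34)$ and $(56)$ leaves the measure $\dd^4\ell/[(2\pi)^4(8\pi)^2]$. It is uniform on the half of the simplex selected by (\ref{kin}), and its total volume is $s^2/(24576\pi^5)$. By homogeneity, the average of $ab/\tau$ is
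\begin{equation}
\frac s2\int_0^\infty\!\dd a\,\dd b\,\dd\tau\,\dd\tau'\,\ee^{-a-b-\tau-\tau'}\frac{ab}\tau\,\theta(\tau\tau'-ab)
=\frac s2\int_0^\infty\!\dd a\,\dd\tau\,\frac{a\tau\,\ee^{-a-\tau}}{(a+\tau)^2}=\frac s{12}\ .
\end{equation}
By (\ref{B}) and permutation symmetry, the three $A$'s containing $(12)$ then average to $s/6$, and the other twelve to $-s/24$. The $B_{ij}$ average to $s/2$ (once), $-s/8$ (eight times) and $s/12$ (six times). The average of (\ref{M2}) is therefore at least $25s^2/8$. Finally, the integral of $s^4\ee^{-p_1-p_2}$ over the incoming momenta is $46080/\pi^4$, so that
\begin{equation}\label{Rb}
\frac{125}{1024\,\pi^9}\leq\hat R<\infty\ .
\end{equation}
We have not evaluated $\hat R$ numerically. It is the $M_\pi=0$ case of the integral that Lu and Moore\cite{LM} computed by Monte Carlo for the physical mass.

\section{Bulk and shear viscosities}

By KT we expect $\zeta\sim T^4(S/T)^2/\Gamma$, with $\Gamma$ the slowest relaxation rate that the source excites, and here $S/T\sim T^4/F^4$. The elastic rate $\Gamma\sim T^5/F^4$ would give $\zeta\sim T^7/F^4$. Since $\av S\neq0$, the relevant rate is instead the chemical one, $\Gamma\sim T^9/F^8$, and $F$ cancels.

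To make this precise we set $T=1$ and $\epsilon=F^{-4}$, and write $S=\epsilon\hat S$, $Q_2=\epsilon\hat Q_2$ and $Q_4=\epsilon^2\hat Q_4$. Then (\ref{var}) reads
\begin{equation}\label{inf}
\zeta^{-1}=\inf\big\{\,\epsilon^{-1}\hat Q_2[\chi]+\hat Q_4[\chi]\ :\ \av{\hat S\chi}=1\,\big\}\ .
\end{equation}
The constant $\chi=1/\av{\hat S}$ is admissible by (\ref{D}) and has $\hat Q_2=0$, so that
\begin{equation}\label{trial}
\zeta^{-1}\leq4\hat R/\av{\hat S}^2
\end{equation}
for every $\epsilon$. This is the single-mode formula used by Jeon\cite{Jeon} and by Lu and Moore.\cite{LM} It is not obvious that it is saturated here, because the elastic rate vanishes as $p\to0$ and the collision operator has no gap. We prove saturation by a compactness argument of the type introduced by Grad,\cite{Grad} in the weighted norm
\begin{equation}
\|\chi\|^2=\int_0^\infty\dd p\,\rho(p)\,\chi(p)^2\ ,\qquad\rho(p)=\min(p^2,1)\,\ee^{-p}\ .
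\end{equation}
The functional $\av{\hat S\chi}$ is continuous in this norm, since $\hat S=\mathcal O(p)$ at small $p$ and $\mathcal O(p\ln p)$ at large $p$. Below, $c$ stands for various positive constants.

For isotropic $\chi$, the elastic measure is proportional to $\dd p_1\dd p_2\dd p_3\,\dd|\bm P|$, times an azimuthal average. The total momentum $|\bm P|$ ranges from $E-2p_{\min}$ to $E=p_1+p_2$, where $p_{\min}$ is the smallest of the four energies. By (\ref{vertex}), $F^4\sum|\mathcal M|^2\geq6(E^2-|\bm P|^2)^2$, and hence
\begin{equation}\label{Q2}
\hat Q_2[\chi]\geq c\int\dd p_1\dd p_2\dd p_3\ E^2p_{\min}^3\,n_1n_2\,(\chi_1+\chi_2-\chi_3-\chi_4)^2\ .
\end{equation}
We keep only the region $p_1=p$, $p_2=q\in[2,3]$, $p_{3,4}=(p+q)/2\pm y$, with $|y|\leq1/2$. There $E^2p_{\min}^3n_1n_2\geq c\rho(p)$, and the Cauchy--Schwarz inequality in $(q,y)$ gives $\hat Q_2[\chi]\geq c\|\chi-L\chi\|^2$, where
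\begin{equation}
L\chi(p)=\int_2^3\dd q\,\Big[-\chi(q)+2\int_{-1/2}^{1/2}\dd y\ \chi\Big(\frac{p+q}2+y\Big)\Big]\ .
\end{equation}
The kernel $L(p,k)$ is bounded and vanishes unless $1/2\leq k\leq p/2+3$. Thus $\int\dd p\,\dd k\,L^2\rho(p)/\rho(k)<\infty$, and $L$ is a Hilbert--Schmidt operator.

It follows that
\begin{equation}\label{gap}
\hat Q_2[\psi]\geq c\,\|\psi\|^2\qquad\text{for all $\psi$ orthogonal to $1$ and $p$}\ .
\end{equation}
Otherwise there would be such functions $\psi_k$ with $\|\psi_k\|=1$ and $\hat Q_2[\psi_k]\to0$. Then $\psi_k-L\psi_k\to0$, and by compactness a subsequence would converge, in norm and almost everywhere, to a unit vector $\psi$. Fatou's lemma gives $\hat Q_2[\psi]=0$. By (\ref{Q2}), $\psi(p_1)+\psi(p_2)$ then depends only on $p_1+p_2$. So $\psi$ is a combination of $1$ and $p$, which is a contradiction.

Now take any sequence $\epsilon\to0$, and functions $\chi_\epsilon$ that attain (\ref{inf}) up to an error $\epsilon$. Multiples of $p$ change none of the three functionals, so we may write $\chi_\epsilon=\alpha_\epsilon+\psi_\epsilon$, with $\alpha_\epsilon$ constant and $\psi_\epsilon$ as in (\ref{gap}). By (\ref{trial}), $\hat Q_2[\psi_\epsilon]=\mathcal O(\epsilon)$, and therefore $\psi_\epsilon\to0$. The constraint then forces $\alpha_\epsilon\to1/\av{\hat S}$. Along a subsequence that converges almost everywhere, Fatou's lemma gives $\liminf\hat Q_4[\chi_\epsilon]\geq4\hat R/\av{\hat S}^2$. Thus (\ref{trial}) becomes an equality as $\epsilon\to0$. Restoring the temperature,
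\begin{equation}\label{final}
\zeta=\frac{\av S^2}{4TR}\,[1+o(1)]=\frac{D^2}{324\pi^4\hat R}\,T^3\,[1+o(1)]\ .
\end{equation}
Dividing by $\mathfrak s$ gives (\ref{main}). By (\ref{D}) and (\ref{Rb}), the limit is positive and at most $128\pi^3D^2/675\simeq1.47$.

Power counting shows that the reactions left out of (\ref{Q}) do not compete. Corrections that conserve the pion number vanish for constant $\chi$ and are small compared with $Q_2$. The dispersion law (\ref{Vp}) and the thermal width allow nearly collinear $1\leftrightarrow3$ reactions, with invariants of order $T^6/F^4$. Their phase space and their amplitude are each suppressed by at least $T^4/F^4$, so that their rate is at most of order $F^{-12}$, up to logarithms.

Chen and Wang\cite{CW} obtained $\zeta\simeq0.15\,(\ln\frac{\Lambda_p}T-\frac14)(\ln\frac{\Lambda_p}T-\frac38)\,T^7/F^4$, with $\Lambda_p\simeq275$ MeV, after discarding the constant mode of $\chi$. In their parametrization of $T^{00}$ a soft pion has a weight proportional to $1/p$, and that mode would carry infinite energy. The weight that follows from $W[n]$ is $\omega(p)=\mathcal O(p)$, so there is no such divergence.

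Nor does the $T^3$ law rely on very soft pions. Suppose that we set the trial function to zero for $p<p_0\ll T$. The soft damping rate is\cite{MV} $\gamma(p)\simeq p^2T^3\ln(T/p)/(18\pi F^4)$, so the resulting $Q_2$ is at most of order $p_0^3T^5\ln(T/p_0)/F^4$. Up to the logarithm, this is negligible against $R$ for $p_0\ll T(T/F)^{4/3}$. We can therefore choose $p_0$ far above the inverse mean free path $T^5/F^4$ and obtain the same result.

The mechanism is related to the one known for superfluid phonons, whose bulk viscosity also requires a non-linear dispersion law and number-changing reactions.\cite{Khal} There the curvature is present at $T=0$ and is an independent parameter. For pions it is generated by the same coupling that governs the reactions, which is why (\ref{main}) is universal.

Since $\eta\propto F^4/T$ for massless pions,\cite{CN} we get $\zeta/\eta\propto T^4/F^4$. The bulk viscosity is thus still the smaller of the two at low temperature. However, $1/3-c_s^2\simeq2T^4\ln(\Lambda/T)/(81F^4)$, so the relation $\zeta\sim(1/3-c_s^2)^2\eta$ of the one-loop analysis\cite{FN07,FN09} underestimates $\zeta$ by a factor proportional to $F^4/[T^4\ln^2(\Lambda/T)]$, which diverges as $T\to0$.

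The value (\ref{final}) applies to flows slower than the chemical rate. Projecting the Boltzmann equation on the mode $\chi=1-p/\bar p$ gives $\Gamma_{\rm chem}=4R/\av{(1-p/\bar p)^2}$, where the denominator is $0.196\,T^3$. The product $\zeta\,\Gamma_{\rm chem}\simeq1.6\times10^{-4}\,T^{12}/F^8$ does not depend on $\hat R$. Finally, the limit $M_\pi\to0$ has been taken first. Equation (\ref{final}) supplies the low-temperature value of the chiral-limit coefficient to which Grossi \textit{et al.}\cite{Grossi} add the leading correction in the pion mass. For the physical mass, the calculation of Lu and Moore\cite{LM} remains the relevant one.

\end{document}
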